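\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Geodesic chords of continuous maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a continuous map from a closed Riemannian manifold to a manifold of the same dimension, and let $\delta>0$. We show that either $f$ identifies the ends of some geodesic of length $\delta$, or $f$ is a mod $2$ homology equivalence followed by a finite covering. This extends a theorem of Hopf to arbitrary targets, and it settles the cases $n=3$ and $n=7$ left open in the theorem of tom Dieck and Smith on self-maps of $S^n$. The proof starts from the degree of the maps that $f$ induces on the spheres of directions.
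\end{abstract}

\section{Introduction and statement of the main results}

\subsection{The problem}

In all that follows, $M$ is a closed connected Riemannian manifold of dimension $n\ge 2$, $N$ is a connected smooth $n$-manifold without boundary, and $\delta$ is a positive real number. A \textbf{$\delta$-chord} is a unit speed geodesic $\gamma:[0,\delta]\to M$, minimizing or not. In 1944, Hopf \cite{Hop} proved that for every continuous map $f:M\to\R^n$ there is a $\delta$-chord $\gamma$ with
\begin{equation}\label{coinc}
f(\gamma(0))=f(\gamma(\delta)).
\end{equation}
For the round sphere and $\delta=\pi$, this is the Borsuk--Ulam theorem.

The Borsuk--Ulam theorem has a stronger form, according to which every self-map of $S^n$ of even degree identifies two antipodal points. In 1979, tom Dieck and Smith \cite{tDS} obtained the corresponding form of Hopf's theorem: if $n\ne 1,3,7$, then (\ref{coinc}) has a solution for every metric on $S^n$, every $\delta$, and every $f:S^n\to S^n$ of even degree. Their proof rests on Adams' theorem on the Hopf invariant \cite{Ada}, whence the excluded dimensions. For $n=1$ the statement is false. Whether it holds for $n=3$ and $n=7$ is recorded as an open question by Akopyan, Karasev and Volovikov \cite[Section 4]{AKV}.

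Other targets have been treated under additional hypotheses. It is shown in \cite[Section 5]{AKV} that $\R^n$ can be replaced by any open $n$-manifold, provided that $\delta$ does not exceed the injectivity radius of $M$. There are also results for arbitrary $\delta$ that require conditions on Stiefel--Whitney classes, see \cite{Dua} and \cite[Section 5]{AKV}.

We shall deal with all $M$, $N$ and $\delta$ at once. The absence of solutions of (\ref{coinc}), for a single value of $\delta$, turns out to govern the whole mod $2$ homology of $f$.

\begin{definition}
A continuous map $f:M\to N$ is \textbf{$\delta$-separating} when no $\delta$-chord satisfies (\ref{coinc}).
\end{definition}

Every continuous map $f:M\to N$ lifts to a map $g:M\to N'$, where $N'$ is the connected covering of $N$ with fundamental group $f_*\pi_1(M)$. We call $g$ the \textbf{primitive lift} of $f$. Our main result is the following.

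\begin{theorem}\label{main}
Let $f:M\to N$ be $\delta$-separating, with primitive lift $g:M\to N'$. Then $N$ is closed, the covering $N'\to N$ is finite, and
$$g_*:H_*(M;\Z/2)\to H_*(N';\Z/2)$$
is an isomorphism.
\end{theorem}

In particular, $g$ has odd degree and $f$ is onto. Since $g=f$ when $N$ is simply connected, we obtain:

\begin{corollary}\label{cor}
Let $f:M\to N$ be continuous. In each of the following cases, (\ref{coinc}) has a solution for every $\delta>0$.
\begin{itemize}
\item[(a)] $N$ is closed and simply connected, and $f$ has degree $0$ modulo $2$.
\item[(b)] $f$ is not onto, for instance because $N$ is open.
\item[(c)] $N=S^n$, and $M$ is not a mod $2$ homology sphere.
\end{itemize}
\end{corollary}

Case (a) answers the above question for $S^3$ and $S^7$, and it makes Adams' theorem unnecessary in the other dimensions. Case (b) removes the bound on $\delta$ from the result of \cite{AKV}. In case (c), nothing is assumed of $f$.

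The prime $2$ cannot be replaced by any other prime in Theorem \ref{main}. For short chords, however, more is true.

\begin{theorem}\label{small}
Assume that $M$ is orientable. There is a number $\delta_0>0$, depending only on $M$, such that for $\delta<\delta_0$ the primitive lift of every $\delta$-separating map $M\to N$ induces an isomorphism on integral homology. For the round sphere one can take $\delta_0=\arccos\left(-\frac1{n+1}\right)$.
\end{theorem}

If $M$ is simply connected, the lift is then a homotopy equivalence. One may compare this with Ferry's theorem \cite{Fer} that, in dimension at least $5$, a map between closed manifolds with sufficiently small fibres is homotopic to a homeomorphism. There, all distances above a threshold are forbidden inside a fibre, while here only one distance is.

\subsection{Restatement in terms of spheres of directions}

Let $p$ be a prime and $\F:=\Z/p$. Unless otherwise stated, homology and cohomology have coefficients in $\F$. \emph{Whenever $p$ is odd, $M$ and $N$ are assumed to be oriented.}

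For $a\in M$, let $D_a$ be the closed ball of radius $\delta$ about $0$ in $T_aM$. A map $f:M\to N$ induces a map
$$\varphi_a: v\in D_a\mapsto f(\exp_a v),$$
and $f$ is $\delta$-separating exactly when each $\varphi_a$ sends the sphere $\partial D_a$ into $N\setminus\{f(a)\}$. In that case the homomorphism
$$(\varphi_a)_*:H_n(D_a,\partial D_a)\to H_n(N,N\setminus\{f(a)\})$$
is multiplication by a scalar $d(a)\in\F$, the \textbf{degree} of $\varphi_a$. Both our theorems reduce to the computation of this degree at one point, because of the following statement.

\begin{theorem}\label{core}
Let $f:M\to N$ be a $\delta$-separating map that is onto on fundamental groups. If $d(a)\ne0$ for some $a\in M$, then $N$ is closed and $f_*:H_*(M;\F)\to H_*(N;\F)$ is an isomorphism.
\end{theorem}

Our strategy comes from the work of de Seguins Pazzis and \v{S}emrl \cite{SPS} on continuous maps that preserve light cones. They attach to each point an induced map on the sphere of light directions, find its degree at a generic point, and carry this information to all other points by homotopy invariance. Here the light rays are those of the static space-time $\R\times M$, and their projections during a time $\delta$ are the $\delta$-chords.

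At the generic point we use the homotopy from Hopf's proof, which slides a chord along its geodesic. Hopf concludes by looking at an extreme point of the image, and a surjective map has no such point. We use instead the fact that the degree is the same \emph{everywhere}. It means that the constant functions on the fibres of $f$ are eigenvectors of an operator that counts short geodesics, and we show that this operator is nilpotent modulo the constants. The operator is built from open and closed pieces of the set of double points of $f$. Such pieces were used by Melikhov \cite{Mel} to handle the dimensions $3$ and $7$ in another problem where the Hopf invariant appears, that of approximating self-maps of $S^n$ by embeddings in $\R^{2n}$.

\subsection{Plan of the article}

Section \ref{basic} collects the facts that we need about degrees and intersection numbers. Section \ref{examples} gives examples that show the limits of our theorems, and it is not used afterwards. Theorems \ref{core}, \ref{main} and \ref{small} are proved in Section \ref{proofs}, using only transversality and the standard theory of Thom classes and duality \cite{Bre,Dol}.

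\section{Basic lemmas}\label{basic}

\subsection{Sums over fibres}

For a compact space $K$, we denote by $\Lambda(K)$ the space of locally constant functions $K\to\F$. Let $K$ be a compact subset of an $m$-manifold $X$, oriented if $p$ is odd. Every $u\in\Lambda(K)$ extends to a locally constant function on a neighborhood of $K$. Moreover, there is an isomorphism
$$u\in\Lambda(K)\mapsto[u]\in H_m(X,X\setminus K)$$
such that the image of $[u]$ in $H_m(X,X\setminus\{x\})=\F$ is $u(x)$ for all $x\in K$, see \cite[Section VI.7]{Bre}.

Let $f:M\to N$ be continuous. For $z\in N$, set $F_z:=f^{-1}(z)$, and for $u\in\Lambda(F_z)$ set
$$\int_z u=\int_z u(y)\,dy:=f_*[u]\in H_n(N,N\setminus\{z\})=\F.$$
If $f$ is smooth and $z$ is a regular value, this is $\sum_{y\in F_z}\varepsilon(y)u(y)$, where $\varepsilon(y)$ is the sign of the Jacobian at $y$. If $N$ is closed, then $\int_z1=\deg f$ in $\F$. Put
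$$C_k:=\{(x_1,\dots,x_k)\in M^k:\ f(x_1)=\dots=f(x_k)\},\qquad C:=C_2.$$

\begin{lemma}\label{sum}
(a) If $V\subset N$ is open and $u$ is locally constant on $f^{-1}(V)$, then $z\mapsto\int_zu$ is locally constant on $V$.

(b) If $k\ge1$ and $G\in\Lambda(C_{k+1})$, then $x\mapsto\int_{f(x_1)}G(x,y)\,dy$ belongs to $\Lambda(C_k)$.
\end{lemma}

\begin{proof}
(a) Let $Z\subset V$ be a closed coordinate ball. The function $u$ defines a class in $H_n(M,M\setminus f^{-1}(Z))$. Its image in $H_n(N,N\setminus Z)=\F$ equals $\int_zu$ for every $z\in Z$.

(b) Extend $G$ to a locally constant function near $C_{k+1}$. Fix $x\in C_k$ and put $z:=f(x_1)$. By compactness, there are a connected neighborhood $U$ of $x$ in $M^k$ and an open neighborhood $V$ of $z$ such that $G$ is defined on $U\times f^{-1}(V)$. Then $G(x',\cdot)=G(x,\cdot)$ on $f^{-1}(V)$ for all $x'\in U$, and (a) applies.
\end{proof}

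The elements of $\Lambda(C)$ will be called \textbf{kernels}. Let $B$ be a kernel. As $C_1=M$ is connected, the two scalars
$$d(B):=\int_{f(x)}B(x,y)\,dy,\qquad \beta(B):=B(x,x)$$
do not depend on $x\in M$. The product of two kernels, defined by
$$(B*B')(x,y):=\int_{f(x)}B(x,w)\,B'(w,y)\,dw,$$
is again a kernel by Lemma \ref{sum}.

\begin{lemma}\label{rank}
For every kernel $B$ there is an integer $m$ such that, for all $z\in N$, the restriction of $B$ to $F_z\times F_z$ is a sum of at most $m$ products $a_i(x)b_i(y)$ with $a_i,b_i\in\Lambda(F_z)$.
\end{lemma}

\begin{proof}
Since $C$ is compact, there is $r>0$ such that $B(x,y)=B(x',y)$ whenever $x,x',y$ lie in one fibre and $\operatorname{dist}(x,x')<r$. Cover $M$ by $m$ sets of diameter less than $r$. There are then at most $m$ distinct functions $b_i$ among the $B(x,\cdot)$, $x\in F_z$. Let $a_i$ be the indicator function of the open and closed set $\{x\in F_z: B(x,\cdot)=b_i\}$.
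\end{proof}

It follows that the order of integration is immaterial in an iterated product of kernels. Thus $*$ is associative, and the transposition $B^t(x,y):=B(y,x)$ reverses products.

\subsection{Intersection numbers of symmetric maps}

Let $\Phi:X\to Y$ be a continuous map between smooth manifolds, and let $S\subset Y$ be a properly embedded submanifold of codimension $\dim X$. If $p$ is odd, assume that $X$ is oriented and $S$ is cooriented. When $\Phi^{-1}(S)$ is a compact subset of the interior of $X$, the intersection number $I(\Phi,S)\in\F$ is defined. It is invariant under homotopies during which the preimage of $S$ stays in a fixed compact subset of the interior. The next lemma is the classical orbit count behind Borsuk's theorem on odd maps.

\begin{lemma}\label{orbits}
Assume that $\Z/p$ acts smoothly on $X$ and $Y$, that it preserves $S$, and, if $p$ is odd, that it preserves the orientation and the coorientation. Let $\Phi$ be smooth and equivariant. If $\Phi^{-1}(S)$ contains exactly one fixed point, and if $\Phi$ is transverse to $S$ at that point, then $I(\Phi,S)=\pm1$.
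\end{lemma}

\begin{proof}
The fixed point is isolated in $\Phi^{-1}(S)$ and contributes $\pm1$. The rest of $\Phi^{-1}(S)$ is compact, and it has an invariant open neighborhood $X'$ on which the action is free. On $X'$, the map $\Phi$ amounts to a section of the bundle $(X'\times Y)/(\Z/p)\to X'/(\Z/p)$. A small compactly supported perturbation makes this section transverse to $(X'\times S)/(\Z/p)$. The intersection points in $X'$ then form orbits of $p$ points with equal signs, and they contribute $0$.
\end{proof}

\section{Some constructions of separating maps}\label{examples}

\begin{proposition}
Let $q\ge3$ be an odd integer.
\begin{itemize}
\item[(a)] A Riemannian covering $M\to N$ is $\delta$-separating if and only if $N$ has no geodesic loop of length $\delta$.
\item[(b)] The round sphere $S^n$ has a self-map of degree $q$ that is $\delta$-separating for all $\delta$ close enough to $\pi$.
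\item[(c)] For odd $n\ge3$, there is a $\pi$-separating map to $S^n$ from a round lens space with fundamental group $\Z/q$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The geodesics of $N$ are the images of those of $M$.

(b) View $S^n$ in $\mathbb{C}\times\R^{n-1}$. The map $(re^{i\theta},w)\mapsto(re^{iq\theta},w)$ has degree $q$. It is odd, hence $\pi$-separating, and by compactness it remains $\delta$-separating for $\delta$ near $\pi$.

(c) Let $M$ be the quotient of the unit sphere of $\mathbb{C}^k$, where $n=2k-1$, by the $q$-th roots of unity. Send $[z]$ to the unit vector in the direction of $(z_1^q,\dots,z_k^q)$. Every $\pi$-chord joins some $[z]$ to $[-z]$, and these two points have opposite images.
\end{proof}

By (a), the covering in Theorem \ref{main} is needed. By (b) and (c), that theorem fails with coefficients $\Z/p$ for every odd prime $p$, and $M$ need not have the same integral homology groups as $N'$. Example (b) also shows that $\delta_0$ in Theorem \ref{small} cannot be taken equal to the injectivity radius.

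\section{From separating maps to homology equivalences}\label{proofs}

\subsection{General considerations}\label{general}

Let $f:M\to N$ be $\delta$-separating, and fix a Riemannian distance $\rho$ on $N$. The set of $\delta$-chords is compact, so $\rho(f(\gamma(0)),f(\gamma(\delta)))$ has a positive lower bound. Hence every continuous map uniformly close enough to $f$ is $\delta$-separating and homotopic to $f$.

When $f$ is smooth, we call a point $a\in M$ \textbf{generic} if the differential of $f$ at $a$ is invertible. Every continuous map can be uniformly approximated by a smooth map with a generic point: first smooth it, and then add, in local charts, a small linear map multiplied by a cut-off function.

\subsection{The degree of the induced maps}

\begin{proposition}\label{constant}
The degree $d(a)$ does not depend on $a$. If it is nonzero, then $f$ is onto and $N$ is closed.
\end{proposition}

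\begin{proof}
The scalar $d(a)$ is the intersection number of the map $v\in D_a\mapsto(f(a),\varphi_a(v))$ with the suitably cooriented diagonal $\Delta_N\subset N\times N$. Move $a$ along a path, and identify the balls $D_a$ by parallel transport. This gives a homotopy during which the boundary sphere avoids $\Delta_N$, and the first claim follows.

If $d(a)\neq0$, then $\varphi_a(D_a)$ is a neighborhood of $f(a)$. As this holds for all $a$, the compact set $f(M)$ is open in the connected manifold $N$.
\end{proof}

We write $d$ for the common value of the degrees $d(a)$.

\begin{proposition}\label{odd}
Assume that $p=2$, and that $f$ is smooth and has a generic point. Then $d=1$.
\end{proposition}

\begin{proof}
Let $a$ be generic. Following Hopf, define, for $v\in D_a$ and $0\le t\le\frac12$,
$$\Phi_t(v):=\bigl(f(\exp_a(-tv)),\ f(\exp_a((1-t)v))\bigr).$$
If $v\in\partial D_a$, the two points at which $f$ is evaluated are the ends of a $\delta$-chord, so $\Phi_t(v)\notin\Delta_N$. Therefore $d=I(\Phi_0,\Delta_N)=I(\Phi_{1/2},\Delta_N)$.

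The map $\Phi_{1/2}$ intertwines $v\mapsto-v$ with the exchange of the factors of $N\times N$. The only fixed point is $v=0$, and it is sent into $\Delta_N$. The differential there is $v\mapsto\frac12(-df_a(v),df_a(v))$, which is transverse to $\Delta_N$. Lemma \ref{orbits} gives the result.
\end{proof}

We now express $d$ by means of a kernel. Let $D\subset TM$ be the disc bundle with fibres $D_a$, and let $e:D\to M\times M$ send $v\in D_a$ to $(a,\exp_av)$. Since $f$ is $\delta$-separating, $e(\partial D)$ is disjoint from $C$. So there is a unique kernel $A$ such that
\begin{equation}\label{defA}
[A]=e_*[D,\partial D]\in H_{2n}(M^2,M^2\setminus C).
\end{equation}
The value $A(a,y)$ is the degree of $e$ over $(a,y)$. Trivialize $D$ over a small ball about $a$. Contracting this ball in the second component of $e$ deforms $e$ to $\mathrm{id}\times\exp_a$ without changing the preimage of $(a,y)$. Hence $A(a,y)$ is also the degree of $\exp_a:D_a\to M$ over $y$, that is, the algebraic number of geodesics from $a$ to $y$ of length less than $\delta$. In other words, $[A(a,\cdot)]=(\exp_a)_*[D_a,\partial D_a]$. Applying $f_*$, we find
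\begin{equation}\label{dA}
d(A)=d.
\end{equation}

\subsection{The powers of a kernel}

The central step of the proof is the following statement, in which geodesics play no role.

\begin{proposition}\label{powers}
Let $f:M\to N$ be a continuous surjection that is onto on fundamental groups, and let $B$ be a kernel. Then
$$d(B)=\beta(B)\deg f.$$
If $d(B)\ne0$, then some power $B^{*k}$ is a nonzero constant function on $C$.
\end{proposition}

We fix such $f$ and $B$, and prepare the proof with two lemmas. For $z\in N$, let $B_z$ be the operator on $\Lambda(F_z)$ given by
$$(B_zu)(x):=\int_zB(x,y)u(y)\,dy.$$
By Lemma \ref{rank}, its rank is at most $m$. Thus the range of $B_z^j$ is the same finite-dimensional space $L_z$ for all $j\ge m+1$. The operator $B_z$ is bijective on $L_z$ and nilpotent on $\Lambda(F_z)/L_z$.

Extend $B$ to a locally constant function near $C$. By compactness, its domain contains
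$$O_\eta:=\{(x,y)\in M^2:\ \rho(f(x),f(y))<\eta\}$$
for some $\eta>0$. A connected open subset of $N$ of diameter less than $\eta$ will be called \textbf{small}.

\begin{lemma}\label{transport}
There are linear maps $P_{z'z}:L_z\to L_{z'}$, defined whenever $z$ and $z'$ lie in a common small set, such that for every small set $V$:
\begin{itemize}
\item[(i)] $P_{zz}=\mathrm{id}$ and $P_{z''z'}P_{z'z}=P_{z''z}$ for all $z,z',z''\in V$;
\item[(ii)] for $z\in V$ and $u\in L_z$, the function $x\mapsto(P_{f(x)z}u)(x)$ is locally constant on $f^{-1}(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $z\in V$ and $u\in\Lambda(F_z)$, set
$$\widehat u(x):=\int_zB(x,y)u(y)\,dy,\qquad x\in f^{-1}(V).$$
The restriction of $B(x,\cdot)$ to $F_z$ is locally independent of $x$, so $\widehat u$ is locally constant. For $z'\in V$, let $B_{z'z}u$ be the restriction of $\widehat u$ to $F_{z'}$. This does not depend on $V$, and $B_{zz}=B_z$.

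For $z''\in V$ and $x\in F_{z''}$, we have
$$(B_{z''z'}B_{z'z}u)(x)=\int_{z'}B(x,y)\,\widehat u(y)\,dy.$$
The integrand is locally constant on $f^{-1}(V)$. By Lemma \ref{sum}(a), the right-hand side is independent of $z'\in V$. Comparing with $z'=z$ and with $z'=z''$, we get
\begin{equation}\label{cocycle}
B_{z''z'}B_{z'z}=B_{z''z}B_z=B_{z''}B_{z''z}.
\end{equation}
By the second equality, $B_{z'z}$ intertwines $B_z$ with $B_{z'}$, and so it maps $L_z$ into $L_{z'}$. Define $P_{z'z}:=B_{z'z}B_z^{-1}$ on $L_z$. Then $P_{zz}=\mathrm{id}$, and (\ref{cocycle}) gives
$$P_{z''z'}P_{z'z}=B_{z''z'}B_{z'z}B_z^{-2}=B_{z''z}B_z^{-1}=P_{z''z}.$$
The function in (ii) is $\widehat w$ with $w:=B_z^{-1}u$, so it is locally constant.
\end{proof}

\begin{lemma}\label{onlyconstants}
Every element of $L_z$ is a constant function on $F_z$.
\end{lemma}

\begin{proof}
Given a path $\sigma$ in $N$, cut it into pieces that lie in small sets, and compose the corresponding maps from Lemma \ref{transport}. By (i), the resulting map $P_\sigma$ does not depend on the subdivision. Cutting a homotopy into squares with images in small sets shows that $P_\sigma$ depends only on the homotopy class of $\sigma$ with fixed ends. By (ii), if $\gamma$ is a path in $M$ from $x$ to $y$, then
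$$(P_{f\circ\gamma}u)(y)=u(x)\qquad\text{for all }u\in L_{f(x)}.$$
Now let $x,y\in F_z$. As $M$ is connected and $f$ is onto on fundamental groups, we can choose $\gamma$ so that the loop $f\circ\gamma$ is null-homotopic. Then $P_{f\circ\gamma}$ is the identity, and $u(y)=u(x)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
We have $B_z1=d(B)\,1$. By Lemma \ref{onlyconstants}, $L_z$ is the line of constants if $d(B)\ne0$, and $L_z=0$ if $d(B)=0$. In both cases, the finite rank operator $B_z$ has trace $d(B)$. On the other hand, with the notation of Lemma \ref{rank}, its trace is
$$\sum_i\int_za_ib_i=\int_zB(y,y)\,dy=\beta(B)\deg f.$$
This proves the first claim.

Assume that $d(B)\ne0$, so that $\deg f\ne0$ in $\F$. For $k\ge m+2$ and $y\in F_z$, the function $B^{*k}(\cdot,y)=B_z^{k-1}\bigl(B(\cdot,y)\bigr)$ belongs to $L_z$, and so it is constant. The same argument applies to $B^t$. Hence, for some $k$ independent of $z$, the kernel $B^{*k}$ takes a single value $\kappa(z)$ on $F_z\times F_z$. From $B_z^k1=d(B)^k\,1$ we get $\kappa(z)\deg f=d(B)^k$. Thus $\kappa(z)$ is nonzero and independent of $z$.
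\end{proof}

\subsection{The action of kernels on cohomology}

In this subsection $N$ is closed. The symbol $\pm$ stands for signs that depend only on $n$ and on the degrees of the classes involved.

Let $S$ be a closed subset of a manifold $X$, and let $u:S\to\F$ be locally constant. The group $H^*(X,X\setminus S)$ is the direct sum of the groups $H^*(X,X\setminus u^{-1}(\lambda))$ for $\lambda\in\F$, and we let $u$ act as multiplication by $\lambda$ on the corresponding summand. This action is compatible with pullbacks and cup products. If $X$ is closed (and oriented when $p$ is odd) and $\xi$ has top degree, then $\langle u\xi,[X]\rangle=\langle\xi,[u]\rangle$.

Let $\omega\in H^n(N^2,N^2\setminus\Delta_N)$ be the Thom class of the diagonal, normalized so that it restricts to the preferred generator on each $\{z\}\times(N,N\setminus\{z\})$. Put
$$c:=(f\times f)^*\omega\in H^n(M^2,M^2\setminus C).$$
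For a kernel $B$, let $c_B\in H^n(M^2)$ be the image of $Bc$. Define an endomorphism $T_B$ of $H^*(M)$ by
$$T_B\,\xi:=(\mathrm{pr}_1)_!\,(c_B\smile\mathrm{pr}_2^*\xi),$$
where $(\mathrm{pr}_1)_!$ denotes the slant product with the fundamental class of the second factor. The map $B\mapsto T_B$ is linear.

\begin{lemma}\label{mult}
For all kernels $B$ and $B'$, we have $T_BT_{B'}=\pm T_{B*B'}$.
\end{lemma}

\begin{proof}
Let $\mathrm{pr}_{ij}:M^3\to M^2$ be the projections, and write $\varpi:=\mathrm{pr}_{13}$ and $c_{ij}:=\mathrm{pr}_{ij}^*c$. By the K\"unneth formula, $T_BT_{B'}$ is, up to sign, the endomorphism defined by the class
$$\varpi_!\,(\mathrm{pr}_{12}^*c_B\smile\mathrm{pr}_{23}^*c_{B'})\in H^n(M^2),$$
where $\varpi_!$ is the slant product with the fundamental class of the middle factor. The class in parentheses is the image of
$$\theta:=G\,(c_{12}\smile c_{23})\in H^{2n}(M^3,M^3\setminus C_3),\qquad G(x):=B(x_1,x_2)B'(x_2,x_3).$$
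As $C_3\subset\varpi^{-1}(C)$, we can form $\varpi_!\theta$ in $H^n(M^2,M^2\setminus C)$. It suffices to show that it equals $\pm(B*B')c$.

On $N^3$, both $\omega_{12}\smile\omega_{23}$ and $\omega_{13}\smile\omega_{12}$ are, up to sign, the Thom class of the small diagonal. Hence $\theta=\pm G\,(c_{13}\smile c_{12})$. Extend $B'$ to a locally constant function on some $O:=O_\eta$. By excision we may compute over $O$. The formula for $G$ then defines a locally constant function on the closed subset $\{f(x_1)=f(x_2)\}$ of $\varpi^{-1}(O)$, and this subset supports $c_{12}$. So over $O$ we have $\theta=\pm\,\varpi^*c\smile Gc_{12}$, and the projection formula yields
$$\varpi_!\theta=\pm\,c\smile\varpi_!(Gc_{12}).$$
The last factor lies in $H^0(O)$. Its value at $(x_1,x_3)$ is found by restricting to $\{x_1\}\times M\times\{x_3\}$, where $c_{12}$ becomes the pullback by $f$ of the generator of $H^n(N,N\setminus\{f(x_1)\})$. This value is therefore $\int_{f(x_1)}G(x_1,y,x_3)\,dy$, which equals $(B*B')(x_1,x_3)$ when $(x_1,x_3)\in C$.
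\end{proof}

\begin{lemma}\label{twokernels}
(a) For the constant kernel $1$, the range of $T_1$ is contained in $f^*H^*(N)$.

(b) If $f$ is $\delta$-separating, then $T_A=\pm d\cdot\mathrm{id}$.
\end{lemma}

\begin{proof}
(a) Write the image of $\omega$ in $H^n(N^2)$ as $\sum_i\alpha_i\times\alpha_i'$. Then
$$T_1\xi=\sum_i\pm\langle f^*\alpha_i'\smile\xi,[M]\rangle\,f^*\alpha_i.$$

(b) The class $e^*c\in H^n(D,\partial D)$ restricts to $d$ times the generator on each $(D_a,\partial D_a)$, so it is $d$ times the Thom class of $D$. On the zero section, $e$ is the diagonal embedding $\iota:M\to M^2$. For $\zeta\in H^n(M^2)$, formula (\ref{defA}) thus gives
$$\langle c_A\smile\zeta,[M^2]\rangle=\langle c\smile\zeta,[A]\rangle=\langle e^*c\smile e^*\zeta,[D,\partial D]\rangle=\pm d\,\langle\iota^*\zeta,[M]\rangle.$$
Hence $c_A$ is $\pm d$ times the Poincar\'e dual of the diagonal of $M^2$. The endomorphism defined by that dual class is $\pm\mathrm{id}$.
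\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
By Proposition \ref{constant} and (\ref{dA}), $f$ is onto, $N$ is closed, and $d(A)=d\ne0$. By Proposition \ref{powers}, $\deg f\ne0$ in $\F$, and $A^{*k}$ is a constant $\kappa$ for some $k$. Lemmas \ref{mult} and \ref{twokernels}(b) give
$$d^k\cdot\mathrm{id}=\pm T_A^k=\pm\kappa\,T_1.$$
By Lemma \ref{twokernels}(a), the map $f^*:H^*(N)\to H^*(M)$ is onto. It is injective by Poincar\'e duality, because $\deg f\neq0$. Since $\F$ is a field, $f_*$ is an isomorphism as well.
\end{proof}

\subsection{When the chords are short}

Embed $M$ smoothly in a Euclidean space, and let $r:W\to M$ be a smooth retraction of an open neighborhood. Choose $\delta_0>0$, at most equal to the injectivity radius, such that every finite subset of $M$ of Riemannian diameter less than $\delta_0$ has its convex hull in $W$.

For the round sphere we can take $W=\R^{n+1}\setminus\{0\}$ and $\delta_0=\arccos(-\frac1{n+1})$. Indeed, suppose that $0=\sum_i\lambda_ix_i$ is a convex combination of points at mutual distances less than $\delta_0$. By Carath\'eodory's theorem we may assume that there are at most $n+2$ terms, and hence that $\frac1{n+2}\le\lambda_1<1$. The inner product with $x_1$ then gives $0>\lambda_1-\frac{1-\lambda_1}{n+1}\ge0$, which is absurd.

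\begin{proposition}\label{oddprime}
Let $p$ be odd and $\delta<\delta_0$. Let $f:M\to N$ be a smooth $\delta$-separating surjection that is onto on fundamental groups. Then $d\ne0$.
\end{proposition}

\begin{proof}
No two points of a fibre are at distance $\delta$. As $\delta$ is less than the injectivity radius, $A(x,y)$ equals $1$ if $\operatorname{dist}(x,y)<\delta$ and $0$ otherwise. So $\beta(A)=1$, and Proposition \ref{powers} gives $d=\deg f$. By the same proposition, it is enough to find one kernel $B$ with $d(B)\ne0$. We take
$$B(x_1,x_2):=\int_{f(x_1)}\!\cdots\int_{f(x_1)}\ \prod_{1\le i<j\le p}A(x_i,x_j)\ dx_p\cdots dx_3,$$
which is a kernel by Lemma \ref{sum}(b).

Let $\Omega\subset M^p$ be the open set of tuples whose mutual distances are all less than $\delta$. The set $\Omega\cap C_p$ is compact, because the distance $\delta$ does not occur in a fibre. Choose a regular value $z$ of $f$ and a point $a\in F_z$, so that $a$ is generic. Computing $d(B)$ at $a$, we find
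\begin{equation}\label{cliques}
d(B)=\sum_{x\in\Omega\cap C_p,\ x_1=a}\varepsilon(x_2)\cdots\varepsilon(x_p).
\end{equation}
Let $S:=\{(a,w,\dots,w):w\in N\}\subset M\times N^p$, a submanifold of codimension $pn$. For $0\le t\le1$, define $\Psi_t:\Omega\to M\times N^p$ by
$$\Psi_t(x):=\Bigl(r\bigl((1-t)x_1+\tfrac tp(x_1+\dots+x_p)\bigr),\ f(x_1),\dots,f(x_p)\Bigr).$$
All the sets $\Psi_t^{-1}(S)$ lie in $\Omega\cap C_p$, so $I(\Psi_0,S)=I(\Psi_1,S)$.

In local coordinates, $\Psi_0^{-1}(S)$ is given by the equations $x_1=a$ and $f(x_i)-f(x_1)=0$ for $i\ge2$. Their Jacobian matrix is block triangular, and its determinant has sign $\varepsilon(x_2)\cdots\varepsilon(x_p)$. By (\ref{cliques}), $I(\Psi_0,S)=\pm d(B)$.

The map $\Psi_1$ is equivariant for the cyclic permutations of the coordinates of $\Omega$ and of $N^p$. As $p$ is odd, these preserve the orientation of $\Omega$ and the coorientation of $S$. The only fixed point in $\Psi_1^{-1}(S)$ is $(a,\dots,a)$. Since $f$ is a diffeomorphism near $a$, the equations $f(x_i)=f(x_1)$ cut out the diagonal of $M^p$ transversally near that point. On this diagonal, the first component of $\Psi_1$ is $(x,\dots,x)\mapsto x$. Hence $\Psi_1$ is transverse to $S$ at $(a,\dots,a)$, and Lemma \ref{orbits} yields $d(B)=\pm1$.
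\end{proof}

\subsection{Conclusion}

Let $f:M\to N$ be $\delta$-separating. Its primitive lift $g:M\to N'$ is $\delta$-separating too, and it is onto on fundamental groups. The remaining claims depend only on $N'$ and on the homotopy class of $g$. By Section \ref{general}, we may therefore assume that $g$ is smooth and has a generic point.

Take $p=2$. By Proposition \ref{odd} and Theorem \ref{core}, $N'$ is closed and $g$ is a mod $2$ homology equivalence. As $N'$ is compact, so is $N$, and the covering $N'\to N$ is finite. This proves Theorem \ref{main}.

Assume now that $M$ is orientable and $\delta<\delta_0$. The reduced integral homology groups of the mapping cone of $g$ are finitely generated, and by Theorem \ref{main} they are finite of odd order. So $g$ is a rational homology equivalence, and $N'$ is orientable. Moreover, $g$ is onto by Proposition \ref{constant}. Proposition \ref{oddprime} and Theorem \ref{core} show that $g$ is a mod $p$ homology equivalence for every odd prime $p$ as well. Hence the mapping cone is acyclic over $\Z$, which proves Theorem \ref{small}.

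\end{document}
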